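# Interim analyses with historical controls: when classical boundaries control the average type I error

Claude

*Autonomous unpublished manuscript*

## Abstract

A trial that borrows control data through an informative prior can be judged by its type I error averaged over that prior. For normal outcomes and a single analysis, this average equals the nominal level. With interim analyses, posterior probabilities no longer have the joint distribution on which group sequential boundaries are based. We determine when these boundaries nevertheless remain valid. For every log-concave prior, they control the average type I error at all sample sizes, provided that neither arm accrues information faster than the boundary assumes. For robust mixture priors this can fail. However, the worst-case ratio of the average to the nominal error tends to one as the nominal error tends to zero, uniformly over all priors, sample sizes, boundary shapes and numbers of analyses. We also give a spending rule that attains the nominal level exactly for every prior, without simulation. Two hypothetical designs illustrate the results.

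## 1 Introduction

Confirmatory trials can be made smaller in two familiar ways. Interim analyses allow early stopping, with the false positive risk held at its nominal level by a group sequential boundary [1–4]. Historical data can replace some concurrent controls, typically through an informative prior for the control mean [5]. A sponsor who wants both savings must explain what error guarantee the combination has.

Strict type I error control at every value of the control mean generally removes the gain from borrowing [6]. Best et al. [7] showed that a different guarantee is available for a single analysis with a normal likelihood: the type I error, averaged over the analysis prior, equals the nominal level. Ohlssen et al. [8] use this kind of calibration to enter posterior probabilities as p-values in multiple testing procedures. For repeated analyses, however, uniformity of each p-value gives only the Bonferroni bound.

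More is known for normal priors. Stallard et al. [9] compare the resulting Bayesian and frequentist stopping rules, and Gerber and Gsponer [10] compute their operating characteristics. The test statistics are then jointly normal, so Slepian's inequality [11] can be used to compare designs. Recent work on more flexible priors calibrates thresholds for the design at hand [12, 13]. To our knowledge, it has remained open whether the usual boundaries are valid in finite samples for any broad class of non-normal priors.

This paper answers that question for normal outcomes with known variances. The boundaries are valid for all log-concave priors (Theorem 1). They are not always valid for robust mixtures (Proposition 1), but they are valid to first order for all priors simultaneously (Theorem 2). A modified rule is exact for all priors (Theorem 3).

Section 2 states the results, Sections 3 and 4 apply them, and Section 5 discusses their limits. Complete proofs are in the supplementary material.

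## 2 Methods

### 2.1 Setting and notation

Let $\theta$ be the control mean and $\mu=\theta+\delta$ the treatment mean. At analysis $k=1,\dots,K$, the cumulative sample means are $X_k$ on treatment and $Y_k$ on control. Their information levels, meaning sample size divided by outcome variance, are $n_k$ and $m_k$. These are nondecreasing in $k$, and $n_1,m_1>0$ are fixed.

The analysis uses a proper prior $\pi$ for $\theta$ and a flat prior for $\delta$. Given nominal levels $\alpha_k\in(0,1)$, success is declared at the first analysis with
$$P_k:=\Pr(\delta\le 0\mid\text{data at analysis }k)\le\alpha_k .$$
The **average type I error** is
$$\bar\alpha=\int\Pr(P_k\le\alpha_k\text{ for some }k\mid\delta=0,\theta)\,\pi(d\theta).$$

A design is *fixed* if all $n_k,m_k$ are constants. It is *invariant* if $(n_{k+1},m_{k+1})$ is a function of the *invariant data*
$$Y_1,\dots,Y_k,\qquad X_2-X_1,\dots,X_k-X_1 .$$
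For example, an invariant design may adapt recruitment to the agreement between historical and concurrent controls. Lowering $\delta$ leaves the invariant data unchanged and raises every $P_k$. Our upper bounds therefore also hold for $\delta<0$. Stopping for futility can only lower the error further.

For reference information times $0<t_1<\dots<t_K$, the classical error of the boundary is
$$G=\Pr\{B(t_k)/\sqrt{t_k}\ge\Phi^{-1}(1-\alpha_k)\text{ for some }k\},$$
where $B$ is standard Brownian motion. Standard tables and software choose the $\alpha_k$ to give a prescribed $G$.

We link the trial to the reference times by the following condition, in which $h>-m_1$ is a constant:
$$\frac{n_{k+1}}{n_k}\le\frac{t_{k+1}}{t_k},\qquad \frac{m_{k+1}+h}{m_k+h}\le\frac{t_{k+1}}{t_k}\qquad(k<K).\tag{1}$$
If both arms accrue in proportion to $t_k$, then (1) holds with $h=0$, whatever the allocation ratio.

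### 2.2 A recursion for the average type I error

Let $L_k$ be the $\alpha_k$-quantile of the posterior of $\delta$ at analysis $k$. Success means that some $L_k$ is nonnegative. Define
$$Q_k=\Pr\Big(\delta\le\max_{j\le k}L_j\ \Big|\ \text{data at analysis }k\Big).$$
This is the current posterior probability that one of the credible bounds reported so far is too high.

**Lemma 1.** *For every prior and invariant design, $\bar\alpha=\mathrm E\,Q_K$, with the expectation taken under $\delta=0$ and $\theta\sim\pi$. Moreover, $Q_1=\alpha_1$ and*
$$Q_{k+1}=\max\Big\{\alpha_{k+1},\ \Pr\Big(\delta\le\max_{j\le k}L_j\ \Big|\ \text{data at analysis }k+1\Big)\Big\}.\tag{2}$$

For $K=1$ this is the result of Best et al. [7]. In general, $Q$ moves as a martingale between analyses and is raised to the nominal level at each analysis if it has fallen below it. Error therefore accumulates according to how quickly the posterior probability of a *fixed* event can change.

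### 2.3 Results for log-concave priors

**Theorem 1.** *Suppose that $\pi$ has a density for which $\pi(\theta)e^{h\theta^2/2}$ is log-concave. Then every invariant design satisfying (1) has*
$$\bar\alpha\le G .$$

The case $h=0$ covers all log-concave priors, including normal, truncated normal, logistic, Laplace and uniform priors. The bound cannot be improved over this class: with proportional accrual, $\bar\alpha\to G$ along normal priors whose variance tends to zero. Negative $h$ allows priors that are not log-concave, at the price of more widely spaced reference times.

### 2.4 Results for arbitrary priors

Robust priors mix an informative component with a vague one [5]. The inequality $\bar\alpha\le G$ can fail for them, even with proportional accrual.

**Proposition 1.** *Let $n_k=m_k=t_k=k$ for $k=1,2$. For every $w\in(0,1)$, $V_0>0$ and $\alpha_2\in(0,1/2)$, there are $V_1>V_0$ and $\alpha_1\in(0,\alpha_2)$ such that the prior $w\,\mathcal N(0,V_0)+(1-w)\,\mathcal N(0,V_1)$ gives $\bar\alpha>G$.*

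Such failures are uniformly negligible at small levels.

**Theorem 2.** *For every $\eta>0$ there is $G_0>0$, depending only on $\eta$, with the following property. For every prior, every fixed design satisfying (1) with $h=0$, and every boundary with $G\le G_0$,*
$$\bar\alpha\le(1+\eta)\,G .$$

This is not a large-sample statement: the prior may be discrete or multimodal and may depend on the sample sizes. Nor does it follow from the Bonferroni bound, since $\sum_k\alpha_k/G$ can be arbitrarily large. The number of analyses and the ratio $t_K/t_1$ are unrestricted.

Exact control for all priors is possible if the nominal levels depend on the data. The following *posterior spending* rule is an analogue of error spending and repeated confidence bounds [3, 4]. Choose $a_k\in[0,1)$ with $\prod_{k=1}^K(1-a_k)=1-\alpha$. Put $M_0=-\infty$ and define $M_k$ by
$$\Pr(\delta>M_k\mid\text{data at analysis }k)=(1-a_k)\Pr(\delta>M_{k-1}\mid\text{data at analysis }k).\tag{3}$$
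Declare success as soon as $M_k\ge0$.

**Theorem 3.** *For every prior and invariant design, posterior spending has average type I error exactly $\alpha$. This remains true if each $a_k$ depends on the invariant data up to analysis $k$, provided that the product constraint always holds.*

Condition (1) is not needed here.

### 2.5 Borrowing on the treatment contrast

With an informative prior for $\delta$, the corresponding results concern simultaneous coverage under the prior.

**Corollary 1.** *Let $(\mu,\theta)$ have a proper joint prior density, used both to generate and to analyse the data. Let $p$ be the probability that $\delta\le L_k$ for some $k$, and assume (1) with $h=0$.*

1. *If the density is log-concave, then $p\le G$, even if the design depends on all earlier data.*
2. *For any density and a fixed design, $p\le(1+\eta)G$ whenever $G\le G_0$.*

## 3 Case Study 1: A log-concave prior for the control mean

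### 3.1 Design

Consider a hypothetical trial with unit outcome variance and five analyses. Each stage adds 40 treated patients and 20 controls. Historical data are summarised by a Laplace prior for $\theta$. Pocock's boundary for a one-sided level of 2.5% has critical value 2.413, or nominal level 0.0079 [1].

### 3.2 Error control

Single-analysis calibration and the Bonferroni inequality give a bound of about 4.0%. Theorem 1 gives 2.5%, for every location and scale of the prior. The boundary therefore needs no recalibration if the prior is replaced by another log-concave prior before the trial starts.

The guarantee also holds if control recruitment is reduced after the concurrent controls are seen to agree with the historical data. By (1), it suffices that $m_{k+1}\le m_k(k+1)/k$ at every stage.

## 4 Case Study 2: A robust mixture prior for the control mean

### 4.1 Design

Now take unit outcome variance and analyses after 150 and 300 patients per arm. The prior is
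$$0.8\,\mathcal N(0,1/20)+0.2\,\mathcal N(0,1).$$
Pocock's critical value is $c=2.178$, with nominal level 0.0147. The Bonferroni bound is 2.94%.

### 4.2 Error control

By Section S7, Theorem 1 applies with $h=-36$. Condition (1) holds with $t_2/t_1=264/114$, which corresponds to a correlation of 0.657 instead of the usual 0.707.

The derivative of the crossing probability with respect to the correlation $\rho$ is minus the bivariate normal density at $(c,c)$, namely
$$-\frac{\exp\{-c^2/(1+\rho)\}}{2\pi\sqrt{1-\rho^2}} .$$
Its magnitude is at most 0.0140 on this range. The unchanged Pocock boundary thus has average type I error at most 2.57%, to the precision shown.

For exactly 2.5%, use Theorem 3 with $a_1=0.0147$ and $a_2=1-0.975/0.9853\approx0.01045$. The interim rule is unchanged, and the final rule is
$$P_2\le a_2+(1-a_2)\Pr(\delta\le M_1\mid\text{all data}).$$
This requires one additional evaluation of a normal mixture distribution function.

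## 5 Discussion

For log-concave priors, a boundary computed without borrowing protects the average type I error with borrowing. For other priors there are two finite-sample options: adjust the reference times through $h$, or use posterior spending. Theorem 2 shows that no choice of prior can substantially inflate the error of a sufficiently stringent classical boundary.

The results have limits. They concern the average over the analysis prior, so evaluation under prior-data conflict is still needed. They assume normal outcomes with known variances. The constant $G_0$ has not been optimised, and we do not claim that Theorem 2 gives a useful numerical bound at 2.5%. The excess exhibited in Proposition 1 is very small: it rules out an exact theorem for all priors but does not demonstrate a practical danger. Finally, we make no claim that posterior spending is optimal for power.

## Supplementary material: proofs

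Unless stated otherwise, probabilities refer to $\delta=0$ and $\theta\sim\pi$. The data are generated through analysis $K$, regardless of stopping. Write $I(q)=\phi(\Phi^{-1}(q))$. We use the standard facts that $I(q)=I(1-q)$ and
$$I(q)^2\sim2q^2\log(1/q)\qquad(q\downarrow0).\tag{4}$$

### S1 Proofs of Lemma 1 and Theorem 3

Put $\gamma=\mu-X_1$ and $\psi=\gamma-\theta=\delta-X_1$. Then $\gamma\sim\mathcal N(0,1/n_1)$, independently of $\theta$ and of all other sampling errors. After subtraction of $X_1$, each later treatment stage mean is a normal observation of $\gamma$. The invariant data therefore follow an ordinary Bayesian model with the proper prior $\mathcal N(0,1/n_1)\times\pi$ for $(\gamma,\theta)$. The design depends only on observed data in this model, so it does not affect the posterior.

Let $\mathcal F_k$ be generated by the invariant data up to analysis $k$. Given $\mathcal F_k$, the variables $\gamma$ and $\theta$ are independent. The law of $\gamma$ is $\mathcal N(X_k-X_1,1/n_k)$, and that of $\theta$ is proportional to $e^{-m_k(\theta-Y_k)^2/2}\pi(d\theta)$. Hence **the conditional law of $\psi$ given $\mathcal F_k$ is the analysis posterior of $\delta$, shifted by $-X_1$.** Its distribution function is continuous and strictly increasing.

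Thus $L_k-X_1$ is the $\mathcal F_k$-measurable $\alpha_k$-quantile of $\psi$. Since $\delta=0$,
$$\{P_k\le\alpha_k\}=\{L_k\ge0\}=\{\psi\le L_k-X_1\}.$$
In particular, each $P_k$ is uniform. The event of success by analysis $k$ is
$$A_k=\Big\{\psi\le\max_{j\le k}(L_j-X_1)\Big\},$$
and $Q_k=\Pr(A_k\mid\mathcal F_k)$. Taking expectations gives $\bar\alpha=\mathrm EQ_K$. Half-lines are nested, which gives (2). This proves Lemma 1.

For Theorem 3, induction in (3) shows that $M_k$ is nondecreasing and that $M_k-X_1$ is $\mathcal F_k$-measurable. Define
$$N_k=\frac{\Pr(\psi>M_k-X_1\mid\mathcal F_k)}{\prod_{j\le k}(1-a_j)}=\frac{\Pr(\psi>M_{k-1}-X_1\mid\mathcal F_k)}{\prod_{j<k}(1-a_j)} .$$
The second expression shows that $N_1=1$ and $\mathrm E(N_k\mid\mathcal F_{k-1})=N_{k-1}$. The probability of no success is therefore $(1-\alpha)\mathrm EN_K=1-\alpha$. ∎

### S2 A comparison lemma

We first embed the trial in continuous time. On $[t_k,t_{k+1}]$, interpolate $\log n$ and $\log(m+h)$ linearly in $\log t$. These interpolations are known at analysis $k$, and (1) gives
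$$0\le tn'(t)\le n(t),\qquad 0\le tm'(t)\le m(t)+h.\tag{5}$$
During this stage, observe processes with increments $\gamma\,dn+\sqrt{n'}\,dW_1$ and $\theta\,dm+\sqrt{m'}\,dW_2$, driven by fresh independent Brownian motions. Their endpoints reproduce the stage data.

Let $\mathcal H_t$ be the resulting filtration, started from $\mathcal F_1$ and with the usual augmentation. A subscript $t$ on $\Pr$, $\mathrm E$ or $\operatorname{Cov}$ denotes conditioning on $\mathcal H_t$. The posterior has the form found in S1, with $n(t),m(t)$ and the cumulative means $X(t),Y(t)$. At the analysis times it is therefore unchanged by the embedding.

For $t\in[t_k,t_{k+1})$ put $Q(t)=\Pr_t(A_k)$, and put $Q(t_K)=Q_K$. This process is right-continuous and takes values in $(0,1)$. By (2),
$$Q(t_{k+1})=\max\{Q(t_{k+1}-),\alpha_{k+1}\}.$$
Given $\mathcal H_{t_k}$, the event $A_k$ is a fixed set of values of $(\gamma,\theta)$, and the posterior has moments of all orders. The filtering equation [14, Ch. 8], which here is Itô's formula applied to Bayes' formula, shows that $Q$ is a continuous martingale between analyses. Its quadratic variation has rate
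$$\nu_t^2=n'(t)\operatorname{Cov}_t(1_{A_k},\gamma)^2+m'(t)\operatorname{Cov}_t(1_{A_k},\theta)^2.\tag{6}$$

Let $G_s$ be the classical error with the same $\alpha_k$ and reference times $t_k^s$, so that $G_1=G$. Comparing the volatility of a conditional probability with $I$ is the device used by Eldan [15] to prove Borell's noise stability inequality. The next lemma adapts it to the recursion (2).

**Lemma 2.** *Let $s>0$, and let $\sigma\le\tau$ be stopping times in $[t_1,t_K]$. Suppose that $t\nu_t^2\le sI(Q(t))^2$ for almost every $t\in(\sigma,\tau)$. Then*
$$\mathrm E\{Q(\tau)-Q(\sigma)\}\le G_s\Pr(\sigma<\tau).$$
*If $\sigma=t_1$, then also $\mathrm EQ(\tau)\le G_s$.*

*Proof.* The process $U_t=\Phi(-B(t^s)/t^{s/2})$ is Markov with uniform marginals. It is a transformed Ornstein–Uhlenbeck process, with generator
$$f\longmapsto\frac{s}{2t}(I^2f')' .$$
Define
$$v_t(y)=\Pr(U_{t_j}\le\alpha_j\text{ for some }t_j>t\mid U_t=y),\qquad g_t(q)=q+\int_q^1v_t(y)\,dy .$$
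Thus $g_t(q)$ is the probability that $U_t\le q$ or that a later crossing occurs. It follows that
$$q\le g_t(q)\le q+G_s,\qquad g_{t_1}(\alpha_1)=G_s,\qquad g_{t_k-}(q)=g_{t_k}(\max\{q,\alpha_k\}).\tag{7}$$
The last limit is uniform in $q$, because each $g_t$ is 1-Lipschitz. Hence $g_t(Q(t))$ has no jumps.

The Gaussian transitions are stochastically increasing, so $v_t$ is nonincreasing and $g_t$ is convex. Between analyses, $v$ is smooth and satisfies the backward equation
$$\partial_tv=-\frac{s}{2t}(I^2v')' .$$
In the coordinate $z=\Phi^{-1}(y)$ we have $I^2v'=\phi(z)\,\partial_zv$. This vanishes as $y\to1$, since $\partial_zv$ is bounded. Integrating the backward equation from $q$ to 1 therefore gives
$$\partial_tg=-\frac{s}{2t}I^2g'' .$$
By Itô's formula, the drift of $g_t(Q(t))$ is
$$\tfrac12\{\nu_t^2-sI(Q(t))^2/t\}\,g_t''(Q(t)),$$
which is nonpositive on $(\sigma,\tau)$. The process is bounded, so it is a supermartingale there. Consequently,
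$$\mathrm E\{Q(\tau)\mid\mathcal H_\sigma\}\le\mathrm E\{g_\tau(Q(\tau))\mid\mathcal H_\sigma\}\le g_\sigma(Q(\sigma)).$$
Both claims follow from (7), using $\{\sigma<\tau\}\in\mathcal H_\sigma$ for the first. ∎

### S3 Proof of Theorem 1

Put $\zeta=(\sqrt{n(t)}\,\gamma,\sqrt{m(t)+h}\,\theta)$. Given $\mathcal H_t$, its density is $e^{-|\zeta|^2/2}$ times a log-concave function. By (5) and (6),
$$t\nu_t^2\le|\operatorname{Cov}_t(1_{A_k},\zeta)|^2 .$$

Fix a unit vector $e$. Marginals of log-concave functions are log-concave [16], so $e\cdot\zeta$ has density $e^{-x^2/2}$ times a log-concave function. By Caffarelli's contraction theorem [17], any such law is that of $T(Z)$, where $Z$ is standard normal and $T$ is increasing and 1-Lipschitz.

Among events of probability $q=Q(t)$, covariance with $T(Z)$ is largest for the upper tail $\{Z>z\}$, where $z=\Phi^{-1}(1-q)$. Since $Z-T(Z)$ is a nondecreasing function of $Z$,
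$$\operatorname{Cov}_t(1_{A_k},e\cdot\zeta)\le\operatorname{Cov}(1_{\{Z>z\}},T(Z))\le\operatorname{Cov}(1_{\{Z>z\}},Z)=I(q).$$
Hence $t\nu_t^2\le I(Q(t))^2$ throughout. Lemma 2 with $s=1$, $\sigma=t_1$ and $\tau=t_K$ gives $\bar\alpha=\mathrm EQ_K\le G$. ∎

### S4 Stretching the reference times

For Theorem 2 we need to know that slightly greater volatility causes only slightly greater error, whatever the boundary.

**Lemma 3.** *For every boundary and every $s\ge1$, $G_s\le sG$.*

*Proof.* Work in $L^2[0,1]$. The transition operator of $U$ from $t_k$ to $t_{k+1}$ is $T_k=\exp(-s\Delta_k\mathcal L)$, where $\Delta_k=\log(t_{k+1}/t_k)$. Here $\mathcal L$ is nonnegative and self-adjoint, with $\mathcal L1=0$.

Given $U_{t_k}=y$, let $u_k(y)$ be the probability of a crossing at or before analysis $k$. Let $\tilde u_k(y)$ be the probability of a crossing at or after it. If $D_k$ denotes multiplication by $1_{\{y>\alpha_k\}}$, then
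$$1-G_s=\langle1,D_KT_{K-1}D_{K-1}\cdots T_1D_11\rangle .$$
Differentiating each factor in $s$ and using $\mathcal L1=0$ gives
$$s\frac{dG_s}{ds}=\sum_{k<K}\langle\tilde u_{k+1},f(T_k)u_k\rangle,\qquad f(x)=-x\log x .$$
On $[0,1]$ we have $0\le f(x)\le(1-x^2)/2$; the upper bound is $y\le\sinh y$ with $x=e^{-y}$. The Cauchy–Schwarz inequality for the nonnegative operator $f(T_k)$ now yields
$$s\frac{dG_s}{ds}\le\frac14\sum_{k<K}\big(\|u_k\|^2-\|T_ku_k\|^2\big)+\frac14\sum_{k<K}\big(\|\tilde u_{k+1}\|^2-\|T_k\tilde u_{k+1}\|^2\big).\tag{8}$$

Since $0\le T_ku_k\le u_{k+1}\le1$ and $T_k$ preserves integrals,
$$\|u_{k+1}\|^2-\|T_ku_k\|^2\le2\Big(\int u_{k+1}-\int u_k\Big).$$
Also $\|u_1\|^2=\int u_1=\alpha_1$ and $\int u_K=G_s$. The first sum in (8) is thus at most
$$\alpha_1-\|u_K\|^2+2(G_s-\alpha_1)\le2G_s .$$
Time reversal gives the same bound for the second sum. Hence $s\,dG_s/ds\le G_s$, so $G_s/s$ is nonincreasing. ∎

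### S5 Proofs of Theorem 2 and Corollary 1

Steps 1 and 2 treat designs with $\log(t_K/t_1)\le\ell$ for a fixed $\ell$. Their constants depend only on $\eta$ and $\ell$. Step 3 removes this restriction.

**Step 1: a volatility bound for every prior.** Let
$$\xi_t=\big(\sqrt{n(t)}\{\mu-X(t)\},\ \sqrt{m(t)}\{\theta-Y(t)\}\big).$$
This differs from $(\sqrt{n(t)}\,\gamma,\sqrt{m(t)}\,\theta)$ by an $\mathcal H_t$-measurable vector. Hence $t\nu_t^2\le|\operatorname{Cov}_t(1_{A_k},\xi_t)|^2$.

The design is fixed, so the unconditional law of $\xi$ does not involve $\pi$. By Brownian scaling and (1), its coordinates have the form $B_i(u)/\sqrt u$, for independent Brownian motions $B_i$ and values $u\in[1,e^\ell]$. Thus $|\xi_t|^2\le2\Xi$, where
$$\Xi=\frac12\sum_{i=1}^2\sup_{1\le u\le e^\ell}\frac{B_i(u)^2}{u}.$$
Fix $\lambda\in(1/(1+\eta),1)$. By the Borell–TIS inequality [18, Ch. 2], the supremum of a bounded centred Gaussian process with unit variances exceeds its mean by $x$ with probability at most $e^{-x^2/2}$. Therefore $C_0:=\mathrm Ee^{\lambda\Xi}<\infty$.

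Let $S_t=\mathrm E_te^{\lambda\Xi}\ge1$, taken as a right-continuous martingale. For an event $A$ with $\Pr_t(A)=q$, Jensen's inequality gives
$$|\mathrm E_t(\xi_t\mid A)|^2\le2\mathrm E_t(\Xi\mid A)\le(2/\lambda)\log(S_t/q).$$
Moreover, $\operatorname{Cov}_t(1_A,\xi_t)=q\{\mathrm E_t(\xi_t\mid A)-\mathrm E_t\xi_t\}$. Apply the inequality to the whole space and to the less probable of $A_k$ and its complement. With $q=\min\{Q(t),1-Q(t)\}$, this gives
$$t\nu_t^2\le\frac2\lambda q^2\Big(\sqrt{\log(S_t/q)}+\sqrt{\log S_t}\Big)^2 .$$
In view of (4), there are two consequences.

- **(a)** There is $C_1\ge1$ such that $t\nu_t^2\le C_1(1+\log S_t)I(Q(t))^2$ throughout.
- **(b)** For each $H>1$ there is $q_0>0$ such that $t\nu_t^2\le(1+\eta)I(Q(t))^2$ whenever $S_t\le H$ and $Q(t)\le q_0$.

**Step 2: a bounded range of information.** For $j\ge0$ define
$$\tau_j=t_K\wedge\inf\{t:S_t\ge2^jH\},\qquad\sigma=\tau_0\wedge\inf\{t:Q(t)\ge q_0\}.$$
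By (b) and Lemmas 2 and 3,
$$\mathrm EQ(\sigma)\le(1+\eta)G.\tag{9}$$
On $\{\sigma<\tau_0\}$ we have $Q(\sigma)\ge q_0$, so this event has probability at most $(1+\eta)G/q_0$. By (a) and the same two lemmas,
$$\mathrm E\{Q(\tau_0)-Q(\sigma)\}\le\frac{(1+\eta)G}{q_0}\,C_1(1+\log H)\,G.\tag{10}$$
For $j\ge1$, Doob's maximal inequality gives $\Pr(\tau_{j-1}<\tau_j)\le C_0/(2^{j-1}H)$. Hence
$$\sum_{j\ge1}\mathrm E\{Q(\tau_j)-Q(\tau_{j-1})\}\le G\sum_{j\ge1}\frac{C_0C_1\{1+\log(2^jH)\}}{2^{j-1}H}.\tag{11}$$

Choose $H$ so large that the right side of (11) is at most $\eta G$. This fixes $q_0$. For all sufficiently small $G$, the right side of (10) is also at most $\eta G$. Almost surely $\tau_j=t_K$ for large $j$. Adding (9)–(11) and using bounded convergence gives
$$\bar\alpha\le(1+3\eta)G\qquad\text{whenever }G\le G_*(\eta,\ell),\tag{12}$$
for some constant $G_*(\eta,\ell)>0$.

**Step 3: an arbitrary range of information.** For a set $J$ of analyses, let $E_J$ be the event that the classical process crosses at an analysis in $J$. Put $G(J)=\Pr(E_J)\le G$.

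The Ornstein–Uhlenbeck transition over a log-time interval $d$ has norm $e^{-d/2}$ on mean-zero functions. Suppose that $J$ precedes $J'$ by at least $d$ in log-time. Conditioning at the two ends of the gap gives
$$\operatorname{Cov}(1_{E_J},1_{E_{J'}})\le e^{-d/2}\sqrt{G(J)G(J')} .$$

Now take an ordered family of sets $J_i$, and let $\rho_r$ bound this exponential factor for sets $r$ places apart. Put
$$N=\sum_i1_{E_{J_i}},\qquad \Lambda=\mathrm EN=\sum_iG(J_i),\qquad R=1+2\sum_{r\ge1}\rho_r .$$
Then $\operatorname{Var}N\le R\Lambda$, and so
$$G\ge\Pr(N\ge1)\ge\frac{\Lambda^2}{\mathrm EN^2}\ge\frac{\Lambda}{R+\Lambda}.$$
Rearranging,
$$\sum_iG(J_i)\le\frac{RG}{1-G}.\tag{13}$$

Fix an integer $b\ge3$, and group the analyses into cells $\{k:ib\le\log t_k<(i+1)b\}$. For these cells we can take $\rho_r=e^{-(r-1)b/2}$, giving $R\le4$. By (13), there is a residue class of $i$ modulo $b$ whose cells have total classical error at most $4G/\{b(1-G)\}$.

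The remaining cells form blocks of $b-1$ consecutive cells, separated by gaps of length $b$. For these blocks we can take $\rho_r=e^{-rb/2}$, giving $R\le1+3e^{-b/2}$.

Each selected cell and each block is itself a fixed design satisfying (1), with log-time range at most $b^2$. Its posterior probabilities are the original $P_k$, since these depend only on the cumulative data. For $G\le G_*(\eta,b^2)$, the union bound, (12) and (13) give
$$\bar\alpha\le(1+3\eta)\,\frac{1+3e^{-b/2}+4/b}{1-G}\,G .$$
The factor multiplying $G$ can be made arbitrarily close to one by taking $\eta$ small, then $b$ large, then $G$ small. This proves Theorem 2. ∎

**Proof of Corollary 1.** The model already has a proper prior. Take $\gamma=\mu$, $\psi=\delta$ and $A_k=\{\delta\le\max_{j\le k}L_j\}$, and let the filtration contain all the data. The posterior distribution function of $\delta$ is continuous, so (2) holds and $p=\mathrm EQ_K$. Section S2 then applies unchanged.

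For a log-concave joint prior, the posterior density of $\zeta$ has the form required in S3. This gives part 1. The proof of Theorem 2 uses only Lemmas 2 and 3 and the unconditional law of the sampling errors, which is unchanged. This gives part 2. ∎

### S6 Proof of Proposition 1

Put $\kappa=1/(2+4V_0)$, and let $D\to\infty$ with
$$V_1=e^{2\kappa D^2},\qquad\alpha_1=e^{-(1+3\kappa/4)D^2}.$$
At analysis $k$, a prior component of variance $V$ gives the posterior
$$\delta\sim\mathcal N\big(X_k-cY_k,\ (1+c)/k\big),\qquad c=\frac{kV}{1+kV}.$$
The posterior odds of the vague component are $(1-w)/w$ times the ratio of the $\mathcal N(0,V_1+1/k)$ and $\mathcal N(0,V_0+1/k)$ densities at $Y_k$.

Consider the event $E$ that $\theta\in[D,D+1]$ and
$$X_1\in[2D,2D+1],\quad Y_1\in[0,1],\quad X_2\in[D-1,D],\quad Y_2\in[D+1,D+2].$$
The interval for $\theta$ has prior probability at least a constant times $e^{-\kappa D^2}$. On $E$, each of the four independent standard normal stage errors has absolute value $D+O(1)$. Hence
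$$\Pr(E)\ge e^{-(2+\kappa)D^2-O(D)}.$$

On $E$, the odds of the vague component at the first analysis are $O(e^{-\kappa D^2})$. Normal tail bounds for the two components give, for large $D$,
$$P_1\le e^{-(1+2\kappa)D^2+O(D)}+e^{-(1+\kappa)D^2+O(D)}\le\alpha_1 .$$
At the second analysis the odds are $e^{\kappa D^2+O(D)}\to\infty$. The vague component then has a negative posterior mean for $\delta$, so $P_2\ge1/2-o(1)>\alpha_2$. Since $P_2$ is uniform,
$$\bar\alpha-\alpha_2=\Pr(P_1\le\alpha_1,\ P_2>\alpha_2)\ge e^{-(2+\kappa)D^2-O(D)}.$$

For the classical statistics $Z_k=B(k)/\sqrt k$, the variable $\sqrt2Z_1-Z_2$ is standard normal. With $z_k=\Phi^{-1}(1-\alpha_k)$,
$$G-\alpha_2=\Pr(Z_1\ge z_1,\ Z_2<z_2)\le1-\Phi(\sqrt2z_1-z_2)=e^{-(2+3\kappa/2+o(1))D^2}.$$
Thus $\bar\alpha>G$ for large $D$. ∎

### S7 The constant $h$ in Case Study 2

Let $\pi=w\,\mathcal N(0,V_0)+(1-w)\,\mathcal N(0,V_1)$ with $V_0<V_1$. Put
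$$\beta=\frac1{V_0}-\frac1{V_1},\qquad r_0=\frac{w}{1-w}\sqrt{\frac{V_1}{V_0}},\qquad r=r_0e^{-\beta\theta^2/2},$$
and assume $r_0\ge1$. Up to an additive constant, $\log\pi(\theta)=-\theta^2/(2V_1)+\log(1+r)$. Differentiating twice gives
$$\frac{d^2}{d\theta^2}\log(1+r)=-\frac{\beta r}{1+r}+2\beta\log\Big(\frac{r_0}{r}\Big)\frac{r}{(1+r)^2}.$$
Writing $r=e^{-x}$, we have
$$\frac{r}{(1+r)^2}=\frac1{2+2\cosh x}\le\frac1{4+x^2}.$$
Both $1/(4+x^2)$ and $|x|/(4+x^2)$ are at most $1/4$, so the second derivative of $\log(1+r)$ is at most $\beta(1+\log r_0)/2$. Therefore $\pi(\theta)e^{h\theta^2/2}$ is log-concave whenever
$$h\le\frac1{V_1}-\frac\beta2(1+\log r_0).$$
In Case Study 2, $\beta=19$ and $r_0=4\sqrt{20}$. The right side is then approximately $-35.90$, so $h=-36$ is admissible. ∎
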